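\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\Large Sampled $k$-SAT formulae become NP-hard\\[3pt]
exactly at the satisfiability threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize \textbf{Abstract}: Take any $k$-SAT formula, replace each
variable by many copies, and draw random copies of the clauses, so that no
literal is expected to occur more often than in a uniform random formula with
$c$ clauses per variable. For every $k\geq 3$, we prove that the complexity of
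deciding such samples changes exactly at the satisfiability threshold $c_k$ of
uniform random $k$-SAT ($c_3=4.2667\ldots$). Below $c_k$ the sample is
satisfiable with high probability, whatever the initial formula. Above $c_k$,
deciding it is NP-hard under randomized reductions. We also determine the
largest NP-hard gap in the number of violated clauses: it is the ground-state
energy of the uniform model.}

\section{Introduction}

Phase transitions drew the attention of computer scientists because they seemed
to locate computational difficulty. In the experiments of \cite{CKT,MSL}, random
formulae were hardest to decide near the ratio $c$ of clauses to variables at
which they stop being satisfiable. Two questions followed. Where is this
threshold? And what does it have to do with the NP-completeness of
satisfiability?

The first question has now been answered. For 3-SAT, Dubois, Boufkhad and Mandler
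\cite{DBM} obtained the upper bound $4.506$ by restricting attention to
\emph{typical} formulae, those whose variables have the expected Poisson
statistics of signed occurrences. The bound was lowered to $4.4898$ \cite{DKMP}
and then to $4.268$ \cite{Vor}. Ding, Sly and Sun \cite{DSS} determined the
threshold $c_k$ of $k$-SAT for large $k$. Carenini \cite{Car} proved that it
exists for every $k\ge3$ (see also \cite{OAI1}), and Achlioptas and Vorobyev
\cite{AV} determined it in all these cases; in particular $c_3=4.266784\ldots$

Much less is known about the second question. Random formulae above the threshold
are hard for resolution \cite{CS}, and Feige \cite{Fei} has derived many
consequences from the hypothesis that no efficient algorithm refutes them. Exact
transitions to NP-hardness are known at other places: at a critical maximum number
of occurrences per variable in worst-case $k$-SAT \cite{KST}, and at the tree
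uniqueness threshold for approximate counting in the hard-core model
\cite{Wei,Sly}. The work closest to ours is that of Trevisan \cite{Tre}, who made
hard formulae sparse by copying their variables and sampling their clauses. His
analysis is a union bound over assignments, and gives hardness when the density
is a sufficiently large constant.

We show that this sampling procedure has an exact computational threshold, and
that the threshold is $c_k$. An adversary chooses the initial formula, including
all its signs. Below $c_k$, no choice makes the sample unsatisfiable with
appreciable probability. At any density above $c_k$, the adversary can encode any
problem of NP, with samples that are typical in the sense of \cite{DBM}. To our
knowledge, this is the first characterization of the $k$-SAT threshold in terms
of NP-hardness. It does not say that the uniform distribution itself is hard, nor
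that solutions are easy to \emph{find} below $c_k$.

We first fix the model, then state the results and explain how their proofs fit
together.

\subsection{Probabilistic model.}

Fix $k\geq 3$. As in \cite{DBM}, a \emph{clause} is an ordered $k$-tuple of
literals, with repetitions allowed. A \emph{formula} $F$ is a multiset of clauses,
and $V(F)$ is the least number of its clauses violated by a truth assignment.

A \emph{source} on $n$ variables is a finite measure $\nu$ on the $(2n)^k$
clauses. The random formula $F(\nu)$ contains each clause $C$ a Poisson number of
times, with mean $\nu(C)$, independently for different clauses. Write
$\En(\nu)=\E V(F(\nu))$. The \emph{load} of a literal is its expected number of
occurrences in $F(\nu)$.

Adding a clause raises $V$ by $0$ or $1$. Hence adding mass $\eta$ to a source
raises $\En$ by an amount in $[0,\eta]$, and the Poincar\'e inequality for Poisson
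variables gives
\begin{equation}\label{var}
\mathbf{Var}\,V(F(\nu))\leq \mbox{total mass of }\nu .
\end{equation}

The \emph{uniform source} $u_{n,c}$ spreads mass $cn$ evenly over all clauses; its
loads equal $kc/2$. The \emph{ground-state energy}
$e(c)=\lim_n \En(u_{n,c})/n$ exists \cite{BGT}. The only property of the threshold
that we use is the following \cite[Theorem 1.1]{Pan}:
\begin{equation}\label{thr}
\PP\big(F(u_{n,c})\mbox{ is satisfiable}\big)\to1\ \ \mbox{if }c<c_k,
\qquad e(c)>0\ \ \mbox{if }c>c_k .
\end{equation}

\begin{definition}
Let $\Phi$ be a formula with $M$ clauses, $N\geq1$ an integer and $c>0$. For a
variable $x$ of $\Phi$, let $d(x)$ be the larger of the numbers of occurrences of
$x$ and $\bar x$. The \emph{sample} $S_{N,c}(\Phi)$ has $Nd(x)$ copies of each
variable $x$. Each clause of $\Phi$ gives rise to a Poisson number of clauses, with
mean $kcN/2$. In each of them, every literal is replaced by a uniformly chosen copy
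with the same sign. All choices are independent.
\end{definition}

All loads in a sample are at most $kc/2$, and every sample of a satisfiable
formula is satisfiable. Call $\Phi$ \emph{balanced} if each variable occurs equally
often with the two signs. In that case all loads equal $kc/2$, and the sample has
$n=kMN/2$ variables and $cn$ clauses on average. As $N\to\infty$, the occurrence
numbers of any bounded set of literals become independent Poisson variables. So
samples of balanced formulae are typical in the sense of \cite{DBM}.

\subsection{Outline.}

Our main result is the following.

\begin{theorem}\label{main}
Let $k\geq3$ and $0<c\neq c_k$. There is a constant $C_0=C_0(k,c)$ with the
following properties.

(i) If $c<c_k$, then for every formula $\Phi$ with $M$ clauses and every $N$,
\[
\PP\big(S_{N,c}(\Phi)\mbox{ is unsatisfiable}\big)\leq C_0MN^{-1/24}.
\]

(ii) If $c>c_k$, it is NP-hard, given a balanced formula $\Phi$ with $M$ clauses,
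to distinguish the case where $\Phi$ is satisfiable from the case where
\[
\PP\big(S_{N,c}(\Phi)\mbox{ is satisfiable}\big)\leq \frac{C_0}{MN}
\quad\mbox{for every }N.
\]
\end{theorem}

To read this as a statement about algorithms, take $N=M^{48}$. Say that a
randomized algorithm \emph{decides samples of density $c$} if, for every $\Phi$,
given $\Phi$ and $S_{N,c}(\Phi)$, it determines with probability at least $2/3$
whether the sample is satisfiable. The probability includes the drawing of the
sample.

\begin{corollary}
For $c<c_k$, samples of density $c$ can be decided in polynomial time. For $c>c_k$
they cannot, unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\end{corollary}

Indeed, below $c_k$ one answers `satisfiable', except for bounded $M$, where one
searches exhaustively. Above $c_k$, running the algorithm on a sample would
separate the two cases of (ii). An algorithm that finds solutions of samples of
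satisfiable formulae would separate them too. For the optimization problem we
obtain matching bounds at every density.

\begin{theorem}\label{gap}
Let $n$ denote the number of variables of $S_{N,c}(\Phi)$.

(i) For every $c>0$, $\E V(S_{N,c}(\Phi))\leq (e(c)+o(1))n$ as $N\to\infty$,
uniformly in $\Phi$.

(ii) For $c>c_k$ and $0<\varepsilon<e(c)$, it is NP-hard, given a balanced formula
$\Phi$, to distinguish the case where $\Phi$ is satisfiable from the case where
$\E V(S_{N,c}(\Phi))\geq (e(c)-\varepsilon)n$ for every $N$.
\end{theorem}

The easy side does not depend on this particular way of sampling. For a source
$\nu$, let $\rho(\nu)$ be the maximum, over pairs of possibly equal variables, of
the mass of the clauses in which these variables fill two different positions.

\begin{theorem}\label{general}
Let $\nu_n$ be arbitrary sources on $n$ variables with loads at most $kc/2$ and
$\rho(\nu_n)\to0$. Then $\En(\nu_n)\leq(e(c)+o(1))n$. If moreover $c<c_k$ and
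$\max_C\nu_n(C)=O(n^{1-k})$, then $F(\nu_n)$ is satisfiable with probability
tending to $1$.
\end{theorem}

We never need the value of $c_k$, because we compare samples directly with uniform
formulae. The comparison rests on one quantity: the mass $\nu(B^k)$ of the clauses
lying entirely within a set $B$ of literals. Increasing this mass for every $B$
makes a source less satisfiable (Section~\ref{basic}).

For the easy side, this principle reduces an arbitrary $\Phi$ to a single extreme
case. The \emph{monotone source} $\mu_{N,c}$ on $N$ variables spreads mass $cN/2$
evenly over the clauses with only positive literals, and mass $cN/2$ evenly over
those with only negative literals. A second comparison, which changes the pairing
of literals with their negations, shows that this case is no worse than the
uniform one.

\begin{proposition}\label{mono}
For fixed $k$ and $c$,
$\En(\mu_{N,c})\leq 2\En(u_{\lfloor N/2\rfloor,c})+O(N^{2/3})$.
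\end{proposition}

We must then pass from few violated clauses to none. The next proposition is a
quantitative form, for non-uniform sources, of the deletion argument of
\cite{OAI2,Pan}. That argument builds on Carenini's replacement of short clauses
by full ones \cite{CarW,Car}.

\begin{proposition}\label{exact}
Let $\nu$ be a source on $n$ variables with $\nu(C)\leq Kn^{1-k}$ for all $C$, and
let $0<\varepsilon\leq1$. Then, with a constant depending only on
$k,K,\varepsilon$,
\[
\PP\big(F(\nu)\mbox{ is unsatisfiable}\big)
=O\left(\Big(\frac{1+\En(\nu+u_{n,\varepsilon})}{n}\Big)^{1/8}\right).
\]
\end{proposition}

For the hard side we use the comparison in the other direction. It is not enough
that every assignment violates nearly a fraction $2^{-k}$ of the clauses of
$\Phi$, as in H\aa stad's theorem \cite{Has}. Sets of literals of \emph{every} size
must contain their share of clauses.

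\begin{definition}
For a function $f$ from the literals of $\Phi$ to $[0,1]$, let $\bar f$ be its
average over the $kM$ occurrences of literals in $\Phi$. We call $\Phi$
\emph{$\eta$-dense} if, for every such $f$,
\[
\frac1M\sum_{(l_1,\ldots,l_k)\in\Phi}f(l_1)\cdots f(l_k)\geq \bar f^{\,k}-\eta .
\]
\end{definition}

\begin{proposition}\label{pcp}
For $k\geq3$ and $0<\eta<2^{-k}$, it is NP-hard, given a balanced formula, to
distinguish the case where it is satisfiable from the case where it is
$\eta$-dense.
\end{proposition}

Section~\ref{basic} derives Theorems~\ref{main} and~\ref{gap} from the three
propositions, which are proved in Sections~\ref{secmono}, \ref{secexact}
and~\ref{secpcp}. Theorem~\ref{general} is proved in the Appendix.

\section{Basic structural results on samples.}\label{basic}

The first lemma is the interpolation method \cite{FL,BGT} in the form that we
need.

\begin{lemma}\label{comp}
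Let $\nu,\nu'$ be sources on the same variables, with
$\nu(B^k)\leq\nu'(B^k)+\eta$ for every set $B$ of literals. Then
$\En(\nu)\leq\En(\nu')+\eta$. If $\eta=0$, then $F(\nu)$ is at least as likely as
$F(\nu')$ to be satisfiable.
\end{lemma}

\begin{proof}
Let $F_t=F((1-t)\nu+t\nu')$. For $h=V$ or $h=\mathbf 1_{\{V>0\}}$, differentiating
the Poisson probabilities gives
\[
\frac{d}{dt}\E h(F_t)=\sum_C(\nu'(C)-\nu(C))\,\E[h(F_t+C)-h(F_t)].
\]
Let $B_t$ be the set of literals that are false in every optimal assignment of
$F_t$. Adding $C$ raises $V$ exactly when $C\in B_t^k$. So for $h=V$ the derivative
is $\E[\nu'(B_t^k)-\nu(B_t^k)]\geq-\eta$. For the other choice of $h$ it is the
same expectation restricted to the event $V(F_t)=0$. Integrate over $[0,1]$.
\end{proof}

By convexity of $b\mapsto b^k$, the lemma applies with $\eta=0$ to $u_{n+n',c}$
and the disjoint union of $u_{n,c}$ and $u_{n',c}$. Thus $\En(u_{n,c})$ is
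subadditive in $n$, and
\begin{equation}\label{sub}
\En(u_{n,c})\geq e(c)\,n\qquad\mbox{for every }n.
\end{equation}

Suppose now that the variables are partitioned into \emph{blocks}. Each block gives
two \emph{classes} of literals, the positive and the negative ones. We call $\nu$ a
\emph{block source} if $\nu(C)$ depends only on the classes of the successive
literals of $C$. A sample comes from a block source, whose blocks are the sets of
copies of the variables of $\Phi$.

For a class $Y$, let $\lambda_Y$ be the common load of its literals, and put
$b_Y=|B\cap Y|/|Y|$. The inequality of arithmetic and geometric means gives
\begin{equation}\label{amgm}
\nu(B^k)=\sum_{Y_1,\ldots,Y_k}\nu(Y_1\times\cdots\times Y_k)\,
b_{Y_1}\cdots b_{Y_k}\leq\sum_Y\frac{\lambda_Y|Y|}{k}\,b_Y^k .
\end{equation}
(Bates and Sohn \cite{BS} use a similar comparison for Gaussian spin glasses with
several species.) When all $\lambda_Y\leq kc/2$, the right side is at most the mass
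given to $B^k$ by disjoint monotone sources on the blocks. Lemma~\ref{comp} yields:

\begin{lemma}\label{block}
If $\nu$ is a block source with block sizes $N_1,\ldots,N_r$ and loads at most
$kc/2$, then $\En(\nu)\leq\sum_i\En(\mu_{N_i,c})$ and
\[
\PP\big(F(\nu)\mbox{ is unsatisfiable}\big)\leq
\sum_i\PP\big(F(\mu_{N_i,c})\mbox{ is unsatisfiable}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{gap}]
By Proposition~\ref{mono}, $\En(\mu_{N,c})\leq(e(c)+o(1))N$. All blocks of a sample
have size at least $N$, so Lemma~\ref{block} gives (i).

For (ii), let $\Phi$ be balanced and $\eta$-dense with $\eta\leq\varepsilon/c$, and
let $\nu$ be the source of its sample. Given a set $B$ of literals of the sample,
let $f(l)$ be the fraction of the copies of $l$ that lie in $B$. The number of
copies of $l$ is proportional to its number of occurrences, so $\bar f=|B|/(2n)$.
Therefore
\[
\nu(B^k)=\frac{cn}{M}\sum_{(l_1,\ldots,l_k)\in\Phi}f(l_1)\cdots f(l_k)
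\geq cn(\bar f^{\,k}-\eta)\geq u_{n,c}(B^k)-\varepsilon n .
\]
Lemma~\ref{comp} and (\ref{sub}) give $\En(\nu)\geq(e(c)-\varepsilon)n$, and we
conclude by Proposition~\ref{pcp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (i), choose $0<\varepsilon\leq1$ with $c'=c+\varepsilon<c_k$. By (\ref{thr}),
$V(F(u_{n,c'}))$ vanishes with probability at least $1/2$ for large $n$. Hence
(\ref{var}) gives $\En(u_{n,c'})=O(\sqrt n)$. Now $\mu_{N,c}+u_{N,\varepsilon}$ is
a block source with one block and loads $kc'/2$. By Lemma~\ref{block} and
Proposition~\ref{mono},
\[
\En(\mu_{N,c}+u_{N,\varepsilon})\leq\En(\mu_{N,c'})=O(N^{2/3}).
\]
Proposition~\ref{exact}, with $K=c/2$, shows that $F(\mu_{N,c})$ is unsatisfiable
with probability $O(N^{-1/24})$. A sample has at most $kM$ blocks, each of size at
least $N$, so Lemma~\ref{block} proves (i).

For (ii), take $\varepsilon=e(c)/2$ in Theorem~\ref{gap}(ii). In its second case,
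(\ref{var}) and Chebyshev's inequality bound the probability that $V=0$ by
$4c/(e(c)^2n)$, where $n=kMN/2$.
\end{proof}

\section{Combinatorial analysis of monotone formulae.}\label{secmono}

We prove Proposition~\ref{mono}. We may assume that $N$ is large. We may also
assume that it is even: deleting the clauses that contain a given variable changes
$\En$ by $O(1)$, and leaves a source dominated by $\mu_{N-1,c}$.

\subsection{Formulae as matchings.}

Take two disjoint sets $P,Q$ of $N$ nodes each. In each set, independently, draw a
Poisson number, with mean $cN/2$, of uniform ordered $k$-tuples of nodes. Let
$\mathcal M$ be a matching on $P\cup Q$. A labelling of the nodes by `true' and
`false' is \emph{admissible} if no pair of $\mathcal M$ has both nodes true. Let
$U(\mathcal M)$ be the least number of entirely false tuples in an admissible
labelling. It is nondecreasing in $\mathcal M$.

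If $\mathcal M$ is perfect, some optimal labelling has exactly one true node in
each pair. So $U(\mathcal M)$ is the value of $V$ for the formula in which matched
nodes are complementary literals. A perfect matching between $P$ and $Q$ gives
$F(\mu_{N,c})$. Perfect matchings within $P$ and within $Q$ give two disjoint copies
of $F(u_{N/2,c})$. We pass from the first situation to the second one pair at a
time, following the method used for prescribed degrees in \cite{BGT,Sal}.

Let $\varphi(p,q,r)=\E U(\mathcal M)$ for a fixed matching with $p$ pairs within
$P$, $q$ pairs within $Q$, and $r$ pairs across. By symmetry, this does not depend
on which such matching is chosen. Always $0\leq\varphi\leq cN$.

\begin{lemma}\label{step}
If a matching of type $(p,q,r)$ leaves at least $R\geq2$ nodes unmatched in each of
$P$ and $Q$, then
\[
\varphi(p,q,r+1)\leq\frac{\varphi(p+1,q,r)+\varphi(p,q+1,r)}{2}+\frac{kc}{R}.
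\]
\end{lemma}

\begin{proof}
Fix the tuples. For an unmatched node $v$, let $g(v)$ be the increase in $U$ caused
by requiring $v$ to be false. Making a node false preserves admissibility, so
$g(v)$ is at most the number of tuples containing $v$. In particular
$\E g(v)\leq kc/2$. Adding the pair $\{v,w\}$ increases $U$ by exactly
\[
\min(g(v),g(w))=\sum_{t\geq1}\mathbf 1_{\{g(v)\geq t\}}\mathbf 1_{\{g(w)\geq t\}} .
\]
Let $x_t$ and $y_t$ be the fractions of the unmatched nodes of $P$ and of $Q$ that
have $g\geq t$. A random new pair across adds $\sum_tx_ty_t$ on average. If $P$ has
$R'\geq R$ unmatched nodes, a random new pair within $P$ adds on average
\[
\sum_t\frac{x_t(R'x_t-1)}{R'-1}\geq\sum_tx_t^2-\frac1{R-1}\sum_tx_t ,
\]
and similarly for $Q$. Now use $x_ty_t\leq(x_t^2+y_t^2)/2$ and take expectations,
noting that $\E\sum_tx_t$ and $\E\sum_ty_t$ are at most $kc/2$.
\end{proof}

\subsection{Undoing the matching.}

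Let $R=\lceil N^{2/3}\rceil$. As just seen, each added pair raises $\varphi$ by at
most $kc/2$. Hence
\[
\En(\mu_{N,c})=\varphi(0,0,N)\leq\varphi(0,0,N-2R)+kcR .
\]
Start a random walk at $(0,0,N-2R)$. From $(p,q,r)$ it moves to $(p+1,q,r-1)$ or to
$(p,q+1,r-1)$ with equal probabilities. Stop it when $r=0$ or $|p-q|=R$. The numbers
of unmatched nodes on the two sides are $2R\pm(p-q)$, so Lemma~\ref{step} applies to
every step. It follows that $\varphi(0,0,N-2R)$ exceeds the expected final value of
$\varphi$ by at most $kcN/R$.

The difference $p-q$ is a simple random walk of at most $N$ steps. By Kolmogorov's
inequality it reaches $\pm R$ with probability at most $N/R^2$. Otherwise the walk
ends with $r=0$. The matching then extends to perfect matchings within $P$ and $Q$,
so the final value is at most $2\En(u_{N/2,c})$. Altogether,
\[
\En(\mu_{N,c})\leq2\En(u_{N/2,c})+kcR+\frac{kcN}{R}+\frac{cN^2}{R^2},
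\]
which proves Proposition~\ref{mono}.\hfill$\square$

\section{From few violated clauses to none.}\label{secexact}

A \emph{partial assignment} gives each variable one of the values $0,1,*$. Neither
literal of a starred variable is false. A clause of any length \emph{excludes} a
partial assignment if all its literals are false. A collection of clauses
\emph{kills} a set $\cS$ of partial assignments if each member of $\cS$ is excluded
by one of them.

\subsection{Short clauses and full clauses.}

\begin{lemma}\label{short}
Let $\cS$ be a nonempty set of partial assignments and $A>0$. Let $q$ be the
probability that a Poisson number, with mean $A$, of uniform clauses of length
$k-1$ kills $\cS$. Let $s(T)$ be the probability that a Poisson number, with mean
$T$, of uniform clauses of length $k$ does not kill $\cS$. Then
$q^2s(T)=O(T^{-4/3})$, with a constant depending only on $k$ and $A$.
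\end{lemma}

\begin{proof}
For an integer $m>2^k$ and $b\in[0,1]$,
\begin{equation}\label{elem}
b^{k-1}\leq1-(1-b^k)^m+4/m^2 .
\end{equation}
For $b\leq2/m$ this follows from $b^{k-1}\leq b^2$. For $2/m<b\leq1/2$ we have
$1-(1-b^k)^m\geq mb^k/(1+mb^k)\geq b^{k-1}$. For $b>1/2$ we have
$(1-b^k)^m\leq(1-b^k)/2\leq1-b^{k-1}$.

Consider a nonempty set of partial assignments, and let $b$ be the fraction of
literals that are false in all of them. One short clause kills this set with
probability $b^{k-1}$. A group of $m$ full clauses kills it with probability at
least $1-(1-b^k)^m$. Replace the short clauses one at a time by such groups, each
time applying (\ref{elem}) to the members of $\cS$ that the other clauses do not
exclude. The resulting collection kills $\cS$ with probability at least
$q-4A/m^2$.

Assume $q>0$, and choose $m=O(q^{-1/2})$ so that this probability is at least
$q/2$. Draw independent collections until one kills $\cS$. By Wald's identity, the
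expected number of full clauses drawn is at most $2Am/q$. So, if uniform full
clauses arrive at rate one, Markov's inequality gives $s(T_0)\leq1/2$ for
$T_0=4Am/q=O(q^{-3/2})$. To survive a union of collections, $\cS$ must survive each
of them, whence $s(T)\leq2^{-\lfloor T/T_0\rfloor}$. Thus
$q^2s(T)=O(T_0^{-4/3}2^{-T/T_0})=O(T^{-4/3})$.
\end{proof}

\subsection{The number of stars.}

Let $W(F)$ be the least number of stars in a partial assignment that no clause of
$F$ excludes. Then $W(F)=0$ exactly when $F$ is satisfiable. Also $W(F)\leq V(F)$,
since we can star one variable in each violated clause.

\begin{lemma}\label{stall}
Let $F=F(\nu)$, where $\nu(C)\leq Kn^{1-k}$ for all $C$. Let $G$ be an independent
collection of uniform clauses, whose number is Poisson with mean $T\in[1,n]$. Then,
with a constant depending only on $k$ and $K$,
\[
\E\big[W(F)\,\mathbf 1_{\{W(F+G)=W(F)\}}\big]=O(nT^{-4/3}).
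\]
\end{lemma}

\begin{proof}
For a variable $x$, consider the partial assignments that star $x$ and that no
clause of $F$ excludes. Let $\cS_x$ consist of those among them with the fewest
stars. This set is nonempty, and depends only on the clauses of $F$ that do not
involve $x$.

Suppose that $W(F+G)=W(F)$. Take an optimal partial assignment for $F+G$, and let
$x$ be one of its $W(F)$ starred variables. This partial assignment belongs to
$\cS_x$, so all members of $\cS_x$ have $W(F)$ stars. Since $F$ allows no fewer,
the following three events occur:
\begin{itemize}
\item[(a)] $G$ does not kill $\cS_x$;
\item[(b)] every member of $\cS_x$, once $x$ is set to $0$, is excluded by a clause
of $F$ containing $x$ but not $\bar x$;
\item[(c)] every member of $\cS_x$, once $x$ is set to $1$, is excluded by a clause
of $F$ containing $\bar x$ but not $x$.
\end{itemize}
It is therefore enough to show that, for each fixed $x$, the three events hold
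together with probability $O(T^{-4/3})$.

Given the clauses of $F$ not involving $x$, these events are independent. The
clauses in which the variable $x$ occurs more than once have total mass $O(1/n)$.
Among the others, take those containing the literal $x$, and remove that literal.
This leaves a Poisson collection in which each short clause has mean at most
$kKn^{1-k}=A(2n)^{1-k}$, where $A=k2^{k-1}K$. So (b) has probability at most
$q+O(1/n)$, in the notation of Lemma~\ref{short} for $\cS_x$, and so has (c). The
conditional probability of all three is at most
$(q+O(1/n))^2s(T)=O(T^{-4/3}+n^{-2})=O(T^{-4/3})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Put $\gamma=(1+\En(\nu+u_{n,\varepsilon}))/n$. We may assume that $\gamma$ is below
a small constant depending on $\varepsilon$. Let $J\geq1$ be the largest power of
$2$ not exceeding $\gamma^{7/8}n$.

Starting from $F(\nu)$, add uniform clauses in phases $j=1,2,4,\ldots,J/2$. Phase
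$j$ consists of $2j$ independent Poisson batches, each with mean $T_j=(n/j)^{6/7}$.
The total mass added is
\[
\sum_j2jT_j=2n\sum_j(j/n)^{1/7}=O(\gamma^{1/8}n)\leq\varepsilon n .
\]
By Markov's inequality, the final value of $W$ is at least $J$ with probability at
most $\gamma n/J\leq2\gamma^{1/8}$.

Say that a batch of phase $j$ \emph{stalls} if $W\geq j$ before it and it leaves
$W$ unchanged. Lemma~\ref{stall} applies to every batch, with $K+1$ in place of
$K$. So a batch stalls with probability $O((n/j)T_j^{-4/3})=O((j/n)^{1/7})$. By
Markov's inequality, the probability that at least $j$ of the $2j$ batches stall is
also $O((j/n)^{1/7})$. The sum of these bounds over all phases is
$O(\gamma^{1/8})$.

Finally, if $F(\nu)$ is unsatisfiable, then $W\geq1$ at the start. If $W$ ends
below $J$, some phase $j$ begins with $W\geq j$ and ends with $W<2j$, and at least
$j$ of its batches stall. The proposition follows.
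\end{proof}

\section{The reduction: construction and analysis.}\label{secpcp}

We prove Proposition~\ref{pcp}. A \emph{projection game} consists of a bipartite
multigraph, alphabets $\Sigma$ and $\Sigma'$ for its left and right vertices, and a
map $\pi_e:\Sigma\to\Sigma'$ for each edge $e$. A labelling of the vertices
\emph{satisfies} $e$ if $\pi_e$ sends the label of its left end to that of its right
end. We use the standard consequence of the PCP theorem \cite{AS,ALMSS} and of
parallel repetition \cite{Raz}:

\begin{quote}
For every $\delta\in(0,1)$ there are finite alphabets for which it is NP-hard to
distinguish games in which some labelling satisfies all edges from games in which
every labelling satisfies at most a fraction $\delta$ of them.
\end{quote}

Our clauses come from H\aa stad's test for satisfiable 3-SAT, with its randomly
chosen noise rate \cite{Has}. That test reads one literal from one table and two
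from another, so a set of literals could avoid clauses by being unevenly divided
between the tables. To prevent this we use many layers of tables, as in
\cite{DGKR}, and select two layers by the dyadic rule that Drucker \cite{Dru} uses
for predicting densities. Hiding the projected coordinates among many others is
Khot's smoothing device \cite{Kho}.

\subsection{Layers.}

Fix an integer $h\geq100/\eta^2$. Put $\ell=2^h$, $\delta=h^{-2h-2}$ and
$T=\ell+\ell h^{4h+3}$. Take a game as above, for this $\delta$.

Draw $T$ independent uniform edges, and an independent uniform injection
$\iota:\{1,\ldots,\ell\}\to\{1,\ldots,T\}$. For $0\leq j<\ell$, the \emph{question}
$w_j$ is the $T$-tuple that has the right ends of the edges in positions
$\iota(1),\ldots,\iota(j)$ and their left ends elsewhere. Let $A(w)$ be the set of
\emph{answers} to a question $w$, that is, the product of the alphabets of its
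coordinates. For $j<i$, define $\pi:A(w_j)\to A(w_i)$ by applying the maps of the
edges in positions $\iota(j+1),\ldots,\iota(i)$, and the identity elsewhere.

\begin{lemma}\label{layers}
Fix $j<i$.

(i) Conditionally on $w_j$, any two distinct answers in $A(w_j)$ have the same
image under $\pi$ with probability at most $h^{-4h-3}$.

(ii) Suppose that no labelling satisfies more than a fraction $\delta$ of the
edges. Then, for any choice of an answer $a(w)$ to each question $w$, we have
$\PP\big(\pi(a(w_j))=a(w_i)\big)\leq\delta$.
\end{lemma}

\begin{proof}
(i) Fix a position where the answers differ. Their images can agree only if this
position is one of $\iota(j+1),\ldots,\iota(i)$. Given $w_j$, this has probability
at most $\ell/(T-\ell)$.

(ii) Condition on $\iota$ and on all edges except the one in position $\iota(j+1)$.
Then $w_j$ depends only on the left end of that edge, and $w_i$ only on its right
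end. The coordinates $\iota(j+1)$ of the two answers thus define a labelling of the
game, and the event in question implies that this labelling satisfies the edge.
\end{proof}

\subsection{The formula.}

The literals are the pairs $(w,x)$, where $w$ is a question and
$x\in\{-1,1\}^{A(w)}$. The negation of $(w,x)$ is $(w,-x)$. Generate three random
literals as follows.

\begin{enumerate}
\item Draw $w_0,\ldots,w_{\ell-1}$ as above.
\item Choose $s$ uniformly in $\{0,\ldots,h-1\}$. Cut $\{0,\ldots,\ell-1\}$ into
$2^s$ equal intervals and choose one of them, $I$, uniformly. Choose $j$ uniformly
in the first half of $I$ and, independently, $i$ uniformly in its second half.
\item Choose $\theta$ uniformly in $\{h^{-2},h^{-4},\ldots,h^{-2h}\}$.
\item Choose $x\in\{-1,1\}^{A(w_i)}$ and $y\in\{-1,1\}^{A(w_j)}$ uniformly and
independently. Define $z(a)$ independently for each $a\in A(w_j)$. If
$x(\pi(a))=-1$, put $z(a)=-y(a)$. Otherwise, put $z(a)=y(a)$ with probability
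$1-\theta$, and let $z(a)$ be a fresh uniform sign with probability $\theta$.
\item Output $(w_i,x)$, $(w_j,y)$ and $(w_j,z)$.
\end{enumerate}

Let $\Lambda$ be the law of a uniformly chosen one of these three literals.
Complete them to a clause with $k-3$ independent literals of law $\Lambda$. Let
$\Phi$ list the possible clauses, with multiplicities proportional to their
probabilities. All parameters are constants, so these probabilities have a common
denominator of polynomial size, and $\Phi$ can be built in polynomial time.

A uniformly chosen occurrence in $\Phi$ has law $\Lambda$. Given the outcome of
steps 1--3, each of $x,y,z$ is uniform. So $\Lambda$ is invariant under negation,
and $\Phi$ is balanced.

Suppose that a labelling satisfies all edges. It gives answers $a(w)$ for which
$\pi(a(w_j))=a(w_i)$ always holds. Declare $(w,x)$ true when $x(a(w))=1$. If the
first literal of a clause is false, then $y(a(w_j))=-z(a(w_j))$, so the second or
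the third is true. Thus $\Phi$ is satisfiable.

From now on, suppose that no labelling satisfies more than a fraction $\delta$ of
the edges. We must show that $\Phi$ is $\eta$-dense. Fix a function $f$ from
literals to $[0,1]$. Write $f_w=f(w,\cdot)$, and let $m(w)$ be the mean of $f_w$.
Put
\[
\Pi=\E\big[f_{w_i}(x)f_{w_j}(y)f_{w_j}(z)\big].
\]
The average of $f(l_1)\cdots f(l_k)$ over $\Phi$ is $\Pi\bar f^{\,k-3}$. It is
therefore enough to prove that $\Pi\geq\bar f^{\,3}-\eta$.

\subsection{Eliminating the nonconstant Fourier terms.}

\begin{lemma}\label{fourier}
$\Pi\geq\E[m(w_i)m(w_j)^2]-6/h$.
\end{lemma}

\begin{proof}
Expand $f_w(x)=\sum_{S\subseteq A(w)}\hat f_w(S)\prod_{a\in S}x(a)$, so that
$\sum_S\hat f_w(S)^2\leq1$. Given $x$, the pairs $(y(a),z(a))$ are independent and
have unbiased coordinates. The mean of $y(a)z(a)$ is $\kappa(x(\pi(a)))$, where
$\kappa(-1)=-1$ and $\kappa(1)=1-\theta$. Consequently
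\[
\Pi=\E\sum_{S\subseteq A(w_j)}\hat f_{w_j}(S)^2\,\Gamma(S),\qquad
\Gamma(S)=\E_x\Big[f_{w_i}(x)\prod_{a\in S}\kappa(x(\pi(a)))\Big].
\]
Here $|\Gamma(S)|\leq1$, and the term $S=\emptyset$ contributes
$\E[m(w_i)m(w_j)^2]$. We divide the other terms into three ranges.

\emph{Small sets: $0<|S|\leq1/(h\theta)$.} Let $S'$ be the set of answers in
$A(w_i)$ having an odd number of preimages in $S$. Replacing $1-\theta$ by $1$
changes $\Gamma(S)$ by at most $\theta|S|$, so
$\Gamma(S)\geq\hat f_{w_i}(S')-1/h$. If $S'$ is empty, then
$\hat f_{w_i}(S')=m(w_i)\geq0$.

For the other small sets, choose answers at random, independently for each question
$w$: pick a nonempty set $S$ with probability $\hat f_w(S)^2$, and then a uniform
element of it. With the remaining probability, answer arbitrarily. If $w_j$ picks a
small set $S$ and $w_i$ picks $S'\neq\emptyset$, the answers agree under $\pi$ with
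probability at least $1/|S|\geq h^{-2h}$. Lemma~\ref{layers}(ii) therefore gives
\[
\E\sum_{S\ \mathrm{small},\ S'\neq\emptyset}
\hat f_{w_j}(S)^2\hat f_{w_i}(S')^2\leq\delta h^{2h}=h^{-2}.
\]
By the Cauchy--Schwarz inequality, the same expression with $|\hat f_{w_i}(S')|$ in
place of its square is at most $1/h$. The small sets contribute at least $-2/h$.

\emph{Medium sets: $1/(h\theta)<|S|\leq h/\theta$.} These ranges are disjoint for
the $h$ values of $\theta$, and $\theta$ is independent of $w_j$. The medium sets
contribute at least $-1/h$.

\emph{Large sets: $|S|>h/\theta$.} Condition on $i,j,w_j,\theta$, and fix
$h/\theta\leq h^{2h+1}$ elements of $S$. By Lemma~\ref{layers}(i), their images are
distinct except with probability $1/h$. When they are distinct,
\[
|\Gamma(S)|\leq\E_x\prod_{b\in\pi(S)}|\kappa(x(b))|
\leq(1-\theta/2)^{h/\theta}\leq e^{-h/2}\leq2/h .
\]
The large sets contribute at least $-3/h$.
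\end{proof}

\subsection{Comparing the two layers.}

Fix the sequence of questions. Let $\bar m+\Delta$ and $\bar m-\Delta$ be the
averages of $m(w_t)$ over the first and second halves of $I$. The averages of
$m(w_t)$ over the nested dyadic intervals containing a uniform point form a
martingale with values in $[0,1]$. Its increment at step $s$ is $\pm\Delta$, for the
interval of level $s$. The $h$ increments are orthogonal and $s$ is uniform, so
$\E\Delta^2\leq1/h$, and $\E|\Delta|\leq h^{-1/2}$.

Given the questions and $I$, the indices $i$ and $j$ are independent. The
conditional mean of $m(w_i)m(w_j)^2$ is thus at least
\[
(\bar m-\Delta)(\bar m+\Delta)^2\geq\bar m^3-3|\Delta| .
\]
On the other hand,
\[
\bar f=\tfrac13\E m(w_i)+\tfrac23\E m(w_j)=\E\bar m+\tfrac13\E\Delta ,
\]
so $\E\bar m^3\geq(\E\bar m)^3\geq\bar f^{\,3}-\E|\Delta|$. With
Lemma~\ref{fourier}, this gives
\[
\Pi\geq\bar f^{\,3}-4h^{-1/2}-6/h\geq\bar f^{\,3}-10h^{-1/2}\geq\bar f^{\,3}-\eta .
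\]
This proves Proposition~\ref{pcp}, and completes the proofs of Theorems~\ref{main}
and~\ref{gap}.\hfill$\square$

\appendix
\section{Appendix}

\textbf{Proof of Theorem \ref{general}.} The second assertion follows from the
first, applied to $\nu_n+u_{n,\varepsilon}$ with $c+\varepsilon<c_k$, together with
Proposition~\ref{exact}. For the first, write $\nu=\nu_n$ and $\rho=\rho(\nu)$.
Clauses with a repeated variable have mass at most $\rho n=o(n)$, and we discard
them. We shall turn $\nu$ into a block source by keeping a fraction $1/L$ of the
variables and taking $L$ copies of each. The integer $L$ and a real $\beta>0$ stay
fixed while $n\to\infty$.

For a literal $l$ and a function $f$ on literals, put
\[
T_l(f)=\sum_{C\ni l}\nu(C)\prod_{l'\in C,\ l'\neq l}f(l').
\]
Suppose that $f$ is random, takes values in $[0,K]$, and is independent on
different variables. Two terms of this sum are then independent unless their
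clauses share a second variable. Hence
\begin{equation}\label{Tvar}
\E T_l(f)=T_l(\E f),\qquad \mathbf{Var}\,T_l(f)=O(\rho K^{2k-2}).
\end{equation}
The next lemma is proved by Maurey's sampling argument.

\begin{lemma}\label{net}
There is a set of $e^{o(n)}$ vectors such that, for every $f$ with values in
$[0,L+1]$, the vector $(T_l(f))_l$ is within $\ell^1$-distance $o(n)$ of one of
them.
\end{lemma}

\begin{proof}
Let $\theta=\rho^{1/(4k)}$ and $K=(L+1)/\theta$. Independently for each literal, let
$\tilde f(l)$ equal $K$ with probability $f(l)/K$, and $0$ otherwise. Its support has
expected size at most $2\theta n$. By (\ref{Tvar}),
$\E\sum_l|T_l(\tilde f)-T_l(f)|=O(\rho^{1/4}n)$. Some outcome exceeds neither bound
by more than a factor $3$, and there are $e^{o(n)}$ supports of size at most
$6\theta n$.
\end{proof}

Let $H_F(\sigma)$ count the clauses of $F$ violated by $\sigma$, and put
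$V_\beta(F)=-\beta^{-1}\log\E_\sigma e^{-\beta H_F(\sigma)}$, with $\sigma$ uniform.
On $n'$ variables, $V\leq V_\beta\leq V+n'(\log 2)/\beta$. For a vector $a=(a_x)$ of
nonnegative integers, let $\nu^a$ be the source with $a_x$ copies of each variable
$x$, in which every copy of a clause $C$ has mass $\nu(C)$. Put
$\Psi(a)=\E V_\beta(F(\nu^a))$, and let $D_x(a)$ be the increase in $\Psi$ when
$a_x$ is increased by one. If all $a_x\leq L+1$, the clauses of the new copy have
mass at most $A=kc(L+1)^{k-1}$, so $0\leq D_x(a)\leq A$.

\begin{lemma}\label{lln}
If the $\xi_x$ are independent, centred and bounded by a constant, then
$\E\sup_a|\sum_x\xi_xD_x(a)|=o(n)$, the supremum being over
$a\in\{0,\ldots,L+1\}^n$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ denote the average over $\sigma$ with weights proportional
to $e^{-\beta H_F(\sigma)}$, where $F=F(\nu^a)$. Then
$D_x(a)=-\beta^{-1}\E\log\langle Z\rangle$. Here
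$Z(\sigma)=\frac12\sum_{s\in\{0,1\}}e^{-\beta H'(\sigma,s)}$, and $H'$ counts the
violated new clauses when the new copy has value $s$.

With $d$ new clauses we have $e^{-\beta d}\leq Z\leq1$, and $d$ is dominated by a
Poisson variable with mean $A$. Given $\varepsilon>0$, we can therefore truncate
$-\log\langle Z\rangle=\sum_r(1-\langle Z\rangle)^r/r$ at some
$R=R(\varepsilon,\beta,A)$, changing every $D_x(a)$ by at most $\varepsilon$. What
remains is a fixed linear combination of the moments $\E\langle Z\rangle^r$,
$r\leq R$.

Let $\sigma^1,\ldots,\sigma^R$ be independent samples from $\langle\cdot\rangle$.
For $S\subseteq\{1,\ldots,R\}$, let $f_S(l)\leq L+1$ count the copies of $l$ that are
false under all $\sigma^i$, $i\in S$. Averaging $Z(\sigma^1)\cdots Z(\sigma^r)$ over
the new clauses gives
\[
2^{-r}\sum_{s_1,\ldots,s_r}\exp\Big(\sum_{\emptyset\neq S\subseteq\{1,\ldots,r\}}
(e^{-\beta}-1)^{|S|}\,\tau_S\Big),
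\]
where $\tau_S$ is the mass of the new clauses violated by all $(\sigma^i,s_i)$,
$i\in S$. This mass is $T_x(f_S)$ if these $s_i$ all equal $0$, it is
$T_{\bar x}(f_S)$ if they all equal $1$, and it is $0$ otherwise.

So, up to $\varepsilon$ in each coordinate, $(D_x(a))_x$ is an average of vectors
whose coordinate $x$ is one fixed bounded Lipschitz function of the numbers
$T_x(f_S),T_{\bar x}(f_S)\in[0,A]$. By Lemma~\ref{net}, each such vector is within
$\ell^1$-distance $o(n)$ of a member of a fixed set of $e^{o(n)}$ bounded vectors.
Hoeffding's inequality and a union bound over this set bound the expected supremum
by $O(\varepsilon n)+o(n)$. Let $\varepsilon\to0$.
\end{proof}

Now give each variable, independently with probability $1/L$, a reserve of $L$
spare copies. At time $t\in[0,1]$, let each original be present with probability
$1-t$ and each spare copy with probability $t$, independently. Let $a(t)$ count the
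copies present, originals included. Differentiating these probabilities gives, for
$0<t<1$,
\[
\frac{d}{dt}\E\Psi(a(t))=\E\sum_x\xi_xD_x(a(t)),\qquad
\xi_x=\frac{\#\{\mbox{absent spares of }x\}}{1-t}
-\frac{\mathbf 1_{\{\mathrm{original}\ x\ \mathrm{absent}\}}}{t}.
\]
The $\xi_x$ are independent and centred, and bounded for fixed $t$. By
Lemma~\ref{lln} the derivative is $o(n)$. It is also at most $2An$ in absolute
value, since $\E|\xi_x|\leq2$. By dominated convergence,
$\Psi(a(0))=\E\Psi(a(1))+o(n)$. The expected number of variables at time $1$ is $n$,
so
\[
\En(\nu)\leq\E\,\En(\nu^{a(1)})+n(\log2)/\beta+o(n).
\]

The source $\nu^{a(1)}$ is a block source with blocks of size $L$, and $n/L$ blocks
on average. The copies of $l$ have load $T_l(a(1))$, where $a(1)$ is regarded as a
function on literals. By (\ref{Tvar}), the expected excess of this load over $kc/2$
is $O(\sqrt\rho)$. Apply (\ref{amgm}) and Lemma~\ref{comp}, and count all excess mass
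as violated. This gives $\E\,\En(\nu^{a(1)})\leq(n/L)\En(\mu_{L,c})+o(n)$. Therefore
\[
\limsup_n\frac{\En(\nu_n)}{n}\leq\frac{\En(\mu_{L,c})}{L}+\frac{\log2}{\beta}.
\]
Let $\beta$ and $L$ tend to infinity, and use Proposition~\ref{mono}.
\hfill$\square$

\end{document}
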